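\documentclass[prl,a4paper,twocolumn,amsmath]{revtex4}
\usepackage{slashed}
\begin{document}
\title{How Partonic Pole Matrix Elements for Fragmentation Approach Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The collinear quark-gluon-quark fragmentation correlator is studied near its
two partonic poles.
For a massive quark its limit at the fermionic pole is nonzero at first order
in $\alpha_s$.
One-loop evolution restores the zero, but only as an inverse logarithm, whose
coefficient is fixed for any hadron by the quark mass and the twist-2
fragmentation functions.
This is proved for regular input at large $N_c$, and under stated regularity
conditions on the solution at finite $N_c$.
At the gluonic pole a calculation at order $\alpha_s^2 n_f$ gives a nonzero
slope.
The published identity that the derivative vanishes there thus fails in
perturbation theory, and the integral in the Lorentz invariance relation for
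the Collins function acquires an endpoint divergence.
\end{abstract}
\maketitle

{\it I. Introduction and definitions.}\,---\,In collinear QCD factorization,
transverse spin asymmetries are described by twist-3 three-parton
correlators~\cite{efremov,qiu}.
Those for fragmentation may account for a large part of the effect seen in
$p^\uparrow p\to\pi X$~\cite{pitonyak}.
They enter observables through integrals whose weights are singular where one
parton carries no longitudinal momentum.
One therefore needs to know how the correlators behave near these partonic
poles.

Following a spectator model study~\cite{gmm08}, Mei{\ss}ner and Metz concluded
from the spectrum of intermediate states that the gluonic and fermionic pole
matrix elements for fragmentation vanish~\cite{mm}.
Gamberg, Mukherjee, and Mulders extended this to multiple poles~\cite{gmm11}.
The strongest statement on the order of the zeros is that of Kanazawa
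{\it et al.}~\cite{kkmps}, according to which the first derivative vanishes at
the gluonic pole as well.
It underlies the Lorentz invariance relations among twist-3 fragmentation
functions (FFs), and thereby a framework that has now reached next-to-leading
order~\cite{gkpsy,schlegel}.
To our knowledge no rate of vanishing has been derived at the fermionic pole.

In this Letter we examine both poles for an unpolarized particle.
At the fermionic pole we obtain the exact leading behavior under one-loop
evolution, Eq.~(\ref{e:law}).
It contains no unknown twist-3 parameter, and it shows that the zero is a
dynamical effect.
At the gluonic pole we find a linear term, Eq.~(\ref{e:slope}), which is a
counterexample to the derivative identity of Ref.~\cite{kkmps}.

Related effects are known for other objects.
Twist-3 distributions of a massive quark are singular at zero
momentum~\cite{burkardt}, and transverse-momentum-dependent twist-3
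distributions are discontinuous at the gluonic pole~\cite{rodini}.
For meson distribution amplitudes, mixing induced by quark masses was found
in~\cite{bell}, and the role of a cusp logarithm at the endpoints was analyzed
in~\cite{beneke}.
A logarithm of the same kind drives our argument.

Let $P$ and $M$ be the momentum and mass of the observed particle, $m$ the
quark mass, and $n$ a lightlike vector with $n\cdot P=1$.
With the conventions of~\cite{kkmps}, in particular $D=\partial-igA$, the
correlator is
\begin{eqnarray}\label{e:def}
\Delta_F^\rho&=&\frac{1}{N_c}\sum_X\int\frac{d\tau_1\,d\tau_2}{(2\pi)^2}\,
 e^{i\tau_1x_1+i\tau_2x_2}\\
&&\times\langle0|\,ig\,n_\mu F^{\mu\rho}(\tau_2n)\,\psi(\tau_1n)|P,X\rangle
 \langle P,X|\bar\psi(0)|0\rangle,\nonumber
\end{eqnarray}
where $\rho$ is transverse, and Wilson lines and a color trace are understood.
We write $x_1=\beta/z$, $x_2=(1-\beta)/z$, and $x_3=-1/z$.
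The fermionic pole is at $\beta=0$ and the gluonic pole at $\beta=1$.
For an unpolarized particle there is a single complex function,
\begin{equation}\label{e:h}
h=-\tfrac18\,\mathrm{Tr}\big[\slashed n\,\Delta_F^\rho\gamma_\rho\big]
 =\frac Mz\,\hat H_{FU}(z,\beta).
\end{equation}
For the twist-2 FFs we use $d_a(x)=xD_1^a(1/x)$ with $a=q,g$, which vanishes
for $x<1$.
A gluon of momentum $k$ couples to the field strength in Eq.~(\ref{e:def})
through
\begin{equation}
e^\rho_\nu=x_2\,\delta^\rho_\nu-k^\rho n_\nu .
\end{equation}
Since $e^\rho\cdot n=e^\rho\cdot k=0$, this gluon cannot end on a Wilson line,
and the gauge terms of its propagator drop out.

{\it II. Fermionic pole at lowest order.}\,---\,The argument of Ref.~\cite{mm}
concerns intermediate states whose momentum fraction is exactly zero.
It excludes a term proportional to $\delta(x_1)$, but it does not control the
limit $x_1\to0$.
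In that limit the other light-cone component of an on-shell quark,
$(\vec l_T^{\,2}+m^2)/2x_1$, goes to infinity, so no such state is approached.

To see what happens instead, we compute $h$ at order $\alpha_s$ for an observed
quark or gluon.
Let $l$ and $k$ be the momenta attached to $\psi$ and $F$, and $K=l+k$.
All graphs contain the same trace,
\begin{equation}\label{e:trace}
-\tfrac18\,\mathrm{Tr}\big[\slashed n(\slashed l+m)\,\slashed e^\rho
 (\slashed K+m)\gamma_\rho\big]=m\,x_2^2 .
\end{equation}
If the quark is observed and $X$ is empty, it is multiplied by
$\delta(1/z-1)$ and by
\begin{equation}
ig^2C_F\!\int\!\frac{d^4k}{(2\pi)^4}\frac{\delta(n\cdot k-x_2)}{k^2(l^2-m^2)}
=-\frac{\alpha_sC_F}{4\pi}\ln\frac{\mu^2}{x_2^2m^2}.
\end{equation}
If one parton with momentum $r$ is unobserved, it is multiplied by a
$\delta$~function setting the fraction of the other parton to 1, and by
\begin{equation}
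g^2C_F\int\frac{d^2r_T}{16\pi^3\,n\cdot r}\,\frac1{K^2-m^2}.
\end{equation}
Here $K^2-m^2$ equals $(\vec r_T^{\,2}+x_2^2m^2)/x_2$ for an unobserved gluon
and $(\vec r_T^{\,2}+m^2)/x_1$ for an unobserved quark.
The unobserved gluon contributes only at $x_1=1$, while the other two terms
survive for $x_1\to0$:
\begin{equation}\label{e:fo}
\lim_{\beta\to0}z\,h=\frac{\alpha_sC_F}{4\pi}\,m\ln\frac{\mu^2}{m^2}\,
 \big[D_1^g(z)-D_1^q(z)\big].
\end{equation}
In this formula $D_1^a=\delta(1-z)$ for the observed species and zero for the
other.
Hence the vanishing of the limit cannot follow from spectral properties alone.

The ultraviolet logarithms do not depend on the observed state.
For a hadron the $\delta$~functions are convoluted with twist-2 FFs.
With $dt=(\alpha_s/4\pi)\,d\ln\mu^2$, this adds a term $C_Fm\sigma$ to
$\partial_th$, where
\begin{equation}\label{e:source}
\sigma=d_g(x_2)+\frac{x_2^2}{x_1^2}\,d_q(x_1)-\frac{x_2^2}{x_3^2}\,d_q(-x_3).
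\end{equation}
The two quark terms were found by Belitsky and Kuraev~\cite{bk}.
The gluon term is not included there.
It can be checked with the equation of motion relation~\cite{kkmps}
\begin{equation}
\frac{ME}{z}=mD_1^q-2z\int\frac{dx_2}{x_2}\,\mathrm{Re}\,h ,
\end{equation}
where $ME/z$ is the Dirac scalar part of the two-quark correlator.
For a quark fragmenting into a gluon, the coefficients of
$(\alpha_sC_F/4\pi)\ln\mu^2$ in $ME/z$ and $D_1^q$ are $4m(1-z)/z$ and
$2[1+(1-z)^2]/z$.
The missing $-2mz$ is exactly what the gluon term supplies.

{\it III. Fermionic pole under evolution.}\,---\,The one-loop evolution of $h$
was studied in~\cite{bk}, and the complete massless system was derived by Ma
and Zhang~\cite{mz}.
It couples $h$ to the correlators in which the same three fields are divided
differently between the two matrix elements.
We collect all of them into one function on the plane $x_1+x_2+x_3=0$.
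Fields with $x_i>0$ stand in the first matrix element and the others in the
second, with a factor $-1$ for each field moved relative to
Eq.~(\ref{e:def}).
Then $h(x_1,x_2,x_3)=-h^*(-x_3,-x_2,-x_1)$, and
\begin{equation}\label{e:supp}
h=0\quad\text{if}\quad\max_i|x_i|<1 .
\end{equation}
Set $w=x_1x_2^2x_3$ and $f=h/w$.
With the mass term included, the system takes the form
\begin{eqnarray}
\partial_th&=&-w\,\mathcal Hf+C_Fm\sigma,\label{e:evol}\\
\mathcal H&=&\sum_{i=1,3}\Big[N_c\big(T_{i2}+T_{2i}-2H_i^+\big)
 -\frac2{N_c}H_i^-\Big]\nonumber\\
&&-\frac1{N_c}\big(T_{13}+T_{31}\big)-3C_F,\nonumber\\
T_{ij}f&=&\int_0^1\frac{du}u\big[f-\bar u^{\nu_j}f(x_i+ux_j,\bar ux_j)\big],
 \nonumber\\
H_i^\pm f&=&\int_\pm du\,dv\;\bar v\,f(\bar ux_i+vx_2,\bar vx_2+ux_i).\nonumber
\end{eqnarray}
Here $\bar u=1-u$, $\bar v=1-v$, $\nu_1=\nu_3=1$, and $\nu_2=2$.
Only the two arguments that change are shown, and we call the shifted point
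$y$.
The regions $+$ and $-$ are the parts $u+v<1$ and $u+v>1$ of the unit square.
Poles at $y_1=0$ or $y_3=0$ are principal values.
Outside the sector $x_1,x_2>0$ the source comes from the other cuts of the same
graphs, and we need only that it is bounded.

The operator $\mathcal H$ is the transpose of the known kernel for twist-3
distributions~\cite{bflk}.
To compare with Eqs.~(20) and (21) of~\cite{mz}, perform one integration in
$H_i^\pm$.
Up to a common factor, $h$ is their $\hat E_F^*/z_2$ for $x_1,x_2>0$.
For $x_1,x_3<0$ it is $2C_F\hat E_G^*/z_2$, up to the overall sign of
$\hat E_G$.
The relative sign of $\hat E_F$ and $\hat E_F^*$ is the one for which the
double pole at $y_2=0$ cancels in the real part, as their Eqs.~(4) and (14)
require.

We take the twist-2 FFs to be continuous.
We consider solutions with the following properties for some $0<\gamma<1$,
uniformly on bounded sets of $x$ and on an interval of $t$:

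(a) $|h|\le C|x_2|^{1+\gamma}$.

(b) On each side of $x_1=0$, for $|x_1|<\frac12$, $h$ is H\"older continuous
with exponent $\gamma$ in $\ln|x_1|$ and $x_2$.

(c) The jump $j(\epsilon)=\sup_{x_2,t}|h(\epsilon,x_2)-h(-\epsilon,x_2)|$ obeys
$\int_0d\epsilon\,j(\epsilon)/\epsilon<\infty$.

These conditions make the integrals in Eq.~(\ref{e:evol}) converge for small
$x_1$.
They do not require $h$ to vanish at $x_1=0$, or even to have a limit there.
As $\mathcal H$ is real, they can be imposed on $\mathrm{Re}\,h$ and
$\mathrm{Im}\,h$ separately.

Let $\epsilon=|x_1|<\frac14$ and $L=\ln(1/\epsilon)$.
We first show that any function obeying Eq.~(\ref{e:supp}) and (a)--(c)
satisfies
\begin{equation}\label{e:split}
w\,\mathcal Hf=2C_FL\,h+\mathcal Rh ,
\end{equation}
where $\mathcal Rh$ is bounded, and tends to zero for $\epsilon\to0$ whenever
$h$ does so uniformly.
No term increases $\max_i|x_i|$, so by Eq.~(\ref{e:supp}) we may assume
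$|x_2|,|x_3|\ge\frac34$.
Let $b(\epsilon)$ be the supremum of $|h(y)|$ for $|y_1|\le2\epsilon$.
There are three groups of terms.

The first consists of $T_{21}$, $T_{31}$, $T_{23}$, $T_{32}$, $H_3^\pm$, and
the constant.
Here $|y_1|\le\epsilon$, so $h(y)\ne0$ requires $|y_2|,|y_3|\ge\frac34$.
Thus $H_3^\pm$ and the constant give $O(b)$.
For the others we use
\begin{equation}\label{e:T}
w\,T_{ij}f=\int_0^1\frac{du}u\Big[h(x)-\Big(\frac{x_i}{y_i}\Big)^{\nu_i}h(y)
\Big].
\end{equation}
The ratio $x_i/y_i$ is bounded and equals $1+O(u)$.
By (b) the integral is at most a constant times
$\int_0^1(du/u)\min(u^\gamma,b)$, which is bounded and vanishes with $b$.

The second group consists of $T_{1j}$ with $j=2,3$.
Put $r=u|x_j|/\epsilon$ and $\eta=\mathrm{sgn}(x_1x_j)$, so that
$y_1=x_1(1+\eta r)$.
Equation~(\ref{e:T}) becomes
\begin{eqnarray}
w\,T_{1j}f&=&h(x)\ln\frac{2|x_j|}\epsilon
 +\int_0^{1/2}\frac{dr}r\Big[h(x)-\frac{h(y)}{1+\eta r}\Big]\nonumber\\
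&&-\int_{1/2}^{|x_j|/\epsilon}\frac{dr\;h(y)}{r(1+\eta r)}.
\end{eqnarray}
The color factors add up to $N_c-1/N_c=2C_F$, which gives the logarithm in
Eq.~(\ref{e:split}).
The first integral is estimated as before.
In the second, the part $r>\frac32$ has a weight $O(r^{-2})$, and $y_1\to0$ at
fixed $r$, so dominated convergence applies.
The part $\frac12<r<\frac32$ is $O(b)$ for $\eta=1$.
For $\eta=-1$ we pair $r$ with $2-r$, which reverses the sign of $y_1$.
By (b) this part is at most a constant times
$b+\epsilon^\gamma+\int_0^\epsilon dy\,j(y)/y$, and the last term vanishes
with $\epsilon$ by (c).

The third group is
\begin{equation}
w\,H_1^\pm f=\int dy_1\,\varrho_\pm(y_1)\,\frac{x_1}{y_1}\,
 \frac{x_2^2}{y_2^2}\,h(y),
\end{equation}
where $\varrho_\pm=|x_2|^{-1}\int du\,\bar v$ along the line
$v=(y_1-\bar ux_1)/x_2$.
This density is bounded.
Its Lipschitz constant is $O(1/\epsilon)$, because the limits of the $u$
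integral move with $y_1$ at a rate of at most $1/\epsilon$.
The region $|y_1|>\epsilon$ then gives $O(\epsilon L)$ by (a), and the region
$|y_1|<\epsilon$ gives $O(\epsilon)$ by the same pairing as above.
This establishes Eq.~(\ref{e:split}).

Now let $\langle h\rangle_\phi=\int dt\,\phi(t)\,h$, where $\phi$ is smooth and
has compact support in the interval, which may be arbitrarily narrow.
This average again obeys (a)--(c).
Integrating Eq.~(\ref{e:evol}) by parts gives
\begin{equation}\label{e:avg}
2C_FL\,\langle h\rangle_\phi=\langle h\rangle_{\phi'}
 -\mathcal R\langle h\rangle_\phi+C_F\langle m\sigma\rangle_\phi .
\end{equation}
The right-hand side is bounded, so $\langle h\rangle_\phi=O(1/L)$ in all
sectors.
The same holds with $\phi'$ in place of $\phi$.
Hence the first two terms on the right tend to zero, and only the source
remains.
Inserting Eq.~(\ref{e:source}) at $x_1\to0$ we arrive at
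\begin{equation}\label{e:law}
\lim_{\beta\to0}\ln\frac1\beta\,\big\langle\hat H_{FU}(z,\beta)\big\rangle_\phi
=\Big\langle\frac{m}{2M}\big[D_1^g(z)-D_1^q(z)\big]\Big\rangle_\phi .
\end{equation}
The coupling, the color factors, and the twist-3 input have all dropped out.
In particular, $\mathrm{Re}\,\hat H_{FU}$ cannot vanish like a power of $\beta$
over a range of scales unless $m(D_1^g-D_1^q)=0$.
For the imaginary part the limit is zero.

The relation to Eq.~(\ref{e:fo}) can be illustrated by dropping $\mathcal R$
and freezing $m\sigma$.
Starting from $h=0$ one then has $h=m\sigma\,(1-e^{-2C_FLt})/2L$.
The first order in $t$ has a nonzero limit, and the zero appears only after
resummation.

For $N_c\to\infty$ the regularity conditions follow from the input.
In this limit the equation closes on the region $p=x_1>0$,
$q=-x_3>0$~\cite{bk,mz}.
Condition (c) is then not needed, since $y_1$ never changes sign.
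Suppose that the $d_a$ are H\"older continuous, and that at the initial scale
$h/x_2^2$ is bounded and H\"older continuous in $(\ln p,\ln q)$.
With $W=1/p+1/q$, both the initial $f$ and $\sigma/w$ then satisfy
\begin{equation}\label{e:class}
|f(x)|\le CW(x),\quad|f(x)-f(x')|\le CW(x)\,\ell^\gamma ,
\end{equation}
for $\ell=\max(|\ln p/p'|,|\ln q/q'|)\le1$.

Restrict the integrals in $T_{ij}$ to $u>\delta$.
Up to a constant, $-\mathcal H$ is then a positive combination of the
substitutions
\begin{equation}
p\to\bar up,\qquad p\to\bar up+uq,\qquad p\to(1-u-v)p+vq,
\end{equation}
and those with $p\leftrightarrow q$.
Therefore $e^{-t\mathcal H}$ is a positive combination of their products.
These maps have nonnegative coefficients, so they do not increase $\ell$.
Furthermore $T_{ij}W\ge0$, because the integrand is nonnegative.
Also $H_i^+W\le CW$, because $(1-u-v)p+vq\ge2\sqrt{(1-u-v)vpq}$.
Thus $e^{-t\mathcal H}W\le e^{ct}W$ with $c$ independent of $\delta$, and the
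solution obeys Eq.~(\ref{e:class}) uniformly in $\delta$.
Lowering $\delta$ changes $\mathcal Hf$, and hence $f$, by $O(\delta^\gamma W)$.
The limit $\delta\to0$ therefore exists and solves Eq.~(\ref{e:evol}).
It satisfies (a) and (b), so Eq.~(\ref{e:law}) holds at all higher scales.

{\it IV. Slope at the gluonic pole.}\,---\,We now take a quark of mass $m>0$ in
the presence of $n_f$ massless flavors.
The observed particle is colorless and is emitted from the massive quark
through a vertex $\Gamma$, treated at lowest order.
We consider a photon, $\Gamma=e_q\slashed\varepsilon$ with $\varepsilon$ real
and $n\cdot\varepsilon=0$, and a pointlike pseudoscalar with $M<2m$,
$\Gamma=ig_\pi\gamma_5$.
We fix $0<z<1$ and the squared invariant mass $s$ of the final state.
This keeps $\mathrm{Im}\,h$ finite.
It does not affect an argument based on intermediate states, which applies to
each final state separately.

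At order $\alpha_s$ the only gluon is the one attached to $F$.
The terms of order $\alpha_s^2n_f$ arise from a quark loop in its propagator,
and we compute them with the dispersive method of Ref.~\cite{bbb}.
The renormalized loop adds to $1/k^2$ the term
\begin{equation}\label{e:disp}
\frac a{k^2}\ln\frac{-k^2}{\tilde\mu^2}
=-a\int_0^\infty d\lambda^2\ln\frac{\lambda^2}{\tilde\mu^2}\,
 \frac\partial{\partial\lambda^2}\frac1{k^2-\lambda^2},
\end{equation}
with $a=\alpha_sn_f/6\pi$ and $\tilde\mu^2=e^{5/3}\mu^2$.
It thus suffices to calculate the order $\alpha_s$ with a gluon mass $\lambda$.

Graphs in which this gluon enters the final state are products of tree
amplitudes and are real.
In the two remaining graphs $X$ is a quark with momentum $p$ and spinor $U$.
Let $K=P+p$, $l=K-k$, and $S(K)=(\slashed K+m)/(K^2-m^2)$.
For $0<x_2<n\cdot p$ we close the contour on the gluon pole and find
\begin{eqnarray}
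\frac{dh}{ds}&=&-\frac{\alpha_sC_F}{32\pi}\int\!\frac{d^2k_T}{16\pi^3x_2}
 \frac{\mathrm{Tr}\big[e^\rho\!\cdot\!J\;\bar U\Gamma S(K)\gamma_\rho\big]}
 {l^2-m^2-i0},\quad\label{e:virt}\\
J^\nu&=&\slashed n(\slashed l+m)\big[\gamma^\nu S(K)\Gamma
 +\Gamma S(p-k)\gamma^\nu\big]U,\nonumber
\end{eqnarray}
summed over polarizations.
We used that the phase space of $p$ is $ds/16\pi^2$.
The sign of $i0$ is that for an outgoing state in a ket.
Since $(p-k)^2<m^2$, the imaginary part comes from $l^2=m^2$ only:
\begin{equation}\label{e:im}
\frac{d\,\mathrm{Im}\,h}{ds}=-\frac{\alpha_sC_Fz}{512\pi^2}\,
 \mathrm{Tr}\big[\,\overline{e^\rho\!\cdot\!J}\;\bar U\Gamma S(K)\gamma_\rho\big]
 \,\theta(\lambda_0^2-\lambda^2).
\end{equation}
The long bar is the average over the azimuth of $k_T$, and
$\lambda_0^2=(1-\beta)(\beta s-m^2)/\beta$.

We have chosen the second lightlike vector $\bar n$, with $n\cdot\bar n=1$, such
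that $K_T=0$.
This changes transverse vectors by multiples of $n$, which drop out of
Eq.~(\ref{e:h}).
On the cut, $k=x_2\bar n+\omega n+k_T$ with
\begin{equation}
2\omega=z(\beta s-m^2+\lambda^2),\qquad\vec k_T^{\,2}=2x_2\omega-\lambda^2 .
\end{equation}
For $\beta\to1$ the gluon is not soft.
It tends to $\omega_0n$ with $2\omega_0=z(s-m^2)$, and $J^\nu$ is analytic near
that point.

On the cut one has $(\slashed l+m)\slashed kS(K)=\slashed l+m$.
Together with $S(p-k)\slashed kU=-U$ this gives $k\cdot J=0$.
Eliminating $n\cdot J$ we obtain
\begin{equation}
e^\rho\!\cdot\!J=x_2J^\rho+\frac{k_T^\rho}\omega\,
 \big(k_T\cdot J+x_2\,\bar n\cdot J\big).
\end{equation}
The average removes odd powers of $k_T$ and replaces $k_T^\rho k_T^\nu$ by
$-\frac12\vec k_T^{\,2}g_T^{\rho\nu}$.
The result is analytic in $x_2$ and $\lambda^2$.
Because $x_2-\vec k_T^{\,2}/2\omega=\lambda^2/2\omega$, it reads
\begin{equation}\label{e:key}
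\overline{e^\rho\!\cdot\!J}=\frac{\lambda^2}{2\omega_0}\,J_0^\rho
 +O(x_2^2,\,x_2\lambda^2,\,\lambda^4),
\end{equation}
where $J_0$ is the value at $k=\omega_0n$.
For a single massless gluon the linear term is absent, in agreement
with~\cite{kkmps}.
A quark pair, however, can have any $\lambda^2$ up to $\lambda_0^2$, which is
itself of order $x_2$.

From $(\slashed K+m)\gamma^\rho S(K)=-\gamma^\rho$ and the Dirac equation,
\begin{equation}
J_0^\rho=-\slashed n\gamma^\rho\Gamma U+\frac{\slashed n(\slashed K+m)\Gamma}
 {n\cdot p}\Big[\frac{\slashed n\gamma^\rho}2-\frac{p^\rho}{\omega_0}\Big]U .
\end{equation}
We insert the three terms into
$(s-m^2)\,\mathrm{Tr}[J_0^\rho\bar U\Gamma S(K)\gamma_\rho]$.
The first gives $-8mg_\pi^2$ for the pseudoscalar and $-16me_q^2$ for the
photon.
The second gives $8mg_\pi^2/(1-z)$ for the pseudoscalar.
It vanishes for the photon, since
$\gamma_\rho\slashed\varepsilon_T\gamma^\rho=0$ in two dimensions.
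For the third, note that the polarization sum of $\Gamma(\slashed p+m)\Gamma$
has the form $\slashed V+c$.
The part of $(\slashed K+m)(\slashed V+c)(\slashed K+m)$ that is even in Dirac
matrices is a multiple of the unit matrix, so this term drops out.
Hence
\begin{equation}
\mathrm{Tr}\big[J_0^\rho\,\bar U\Gamma S(K)\gamma_\rho\big]
 =\frac{8m\,c_\Gamma}{s-m^2},
\end{equation}
with $c_\Gamma=-2e_q^2$ for the photon and $c_\Gamma=g_\pi^2z/(1-z)$ for the
pseudoscalar.
Equation~(\ref{e:im}) therefore equals
$G(\lambda^2)\,\theta(\lambda_0^2-\lambda^2)$, where
\begin{equation}
G(\lambda^2)=-\frac{\alpha_sC_F}{64\pi^2}\frac{m\,c_\Gamma\,\lambda^2}{(s-m^2)^2}
 +O(x_2^2,\,x_2\lambda^2,\,\lambda^4).
\end{equation}
Applying Eq.~(\ref{e:disp}) and integrating by parts turns this into
\begin{equation}
a\,G(0)\ln\frac{\lambda_0^2}{\tilde\mu^2}
+a\int_0^{\lambda_0^2}\frac{d\lambda^2}{\lambda^2}\big[G(\lambda^2)-G(0)\big].
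\end{equation}
Since $\lambda_0^2=(1-\beta)(s-m^2)+O(x_2^2)$, we finally obtain
\begin{eqnarray}\label{e:slope}
\frac{d\,\mathrm{Im}\,h}{ds}\bigg|_{\alpha_s^2n_f}
&=&-\frac{\alpha_s^2C_Fn_f}{384\pi^3}\,\frac{m\,c_\Gamma}{s-m^2}\,(1-\beta)
 \nonumber\\
&&+\,O\big((1-\beta)^2\ln(1-\beta)\big).
\end{eqnarray}
This contribution vanishes at the gluonic pole, as stated in~\cite{mm}, but its
derivative does not.
The other terms of order $\alpha_s^2$ are independent of $n_f$, so they could
cancel it for at most one value of $n_f$.

The slope has the same sign for all $s$.
Integrating from the threshold $s_0=M^2/z+m^2/(1-z)$ to any cutoff $\Lambda^2$
replaces $1/(s-m^2)$ by $\ln[(\Lambda^2-m^2)/(s_0-m^2)]$.
The Lorentz invariance relation for the first moment of the Collins
function~\cite{kkmps} contains
\begin{equation}
\int_0^1d\beta\,\frac{\mathrm{Im}\,\hat H_{FU}(z,\beta)}{(1-\beta)^2}.
\end{equation}
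By Eq.~(\ref{e:slope}), the $\alpha_s^2n_f$ term of this integral diverges
logarithmically at $\beta=1$ for every such cutoff.

{\it V. Conclusions.}\,---\,We have replaced the statement that the fermionic
pole matrix element vanishes by an asymptotic law.
The limit is nonzero at first order in $\alpha_s$.
After one-loop evolution, and on average over any narrow range of scales,
$\hat H_{FU}$ falls like $m(D_1^g-D_1^q)/[2M\ln(1/\beta)]$.
Parametrizations of its real part that vanish like a power of $\beta$ are
therefore not preserved by evolution once quark masses are kept.
At the gluonic pole we have exhibited a simple zero, so the result of
Ref.~\cite{mm} cannot in general be extended to the first derivative.

These results have definite limits.
Equation~(\ref{e:law}) refers to the one-loop kernel, and at finite $N_c$ the
conditions (a)--(c) are assumed.
Equation~(\ref{e:slope}) is perturbative, and it does not describe the region
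$(1-\beta)(s-m^2)<\Lambda_{\rm QCD}^2$ of the confining theory.
It does show that the Lorentz invariance relation, like the evolution of
$\mathrm{Im}\,\hat H_{FU}$, needs a prescription at the gluonic pole in higher
orders.
Finding that prescription remains an open problem.

\end{document}
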